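# Entanglement of de Sitter α-Vacua for Arbitrary Regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact α-dependence of the entanglement spectrum of a free scalar, for every region at future infinity of $dS_{d+1}$ and every positive mass. The vacuum enters through one number $\mathcal A$, which rescales the Bunch–Davies spectrum. The mutual information of any two separated regions is finite, is nondecreasing in $\mathcal A$, and generically grows as $\alpha^{d+1}$.

## I. Introduction

De Sitter space approximates both the inflationary era and the far future of our universe. A free field on it has a whole family of invariant states, the α-vacua [1,2], so symmetry alone does not select a vacuum. Entanglement on superhorizon scales is one way to tell these states apart.

Maldacena and Pimentel [3] computed the late-time entanglement spectrum of a half-sphere in the Euclidean (Bunch–Davies) vacuum. Iizuka, Noumi and Ogawa [4] and Kanno, Murugan, Shock and Soda [5] extended this to α-vacua in four dimensions and evaluated the entropy numerically. The entropy grew at large α except at the conformal and massless values of the mass, and Ref. [4] asked why. Later work treated axions [6] and static patches [7]. All of these calculations use a spherical entangling surface. For heavy fields it is also known that one special α-vacuum has no entanglement at future infinity [8,9].

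In this letter we remove the restriction on the region. For any open region at future infinity, the occupation numbers $n$ of the reduced state are related to their Bunch–Davies values $n_0$ by

$$
n(n+1)=\mathcal A\,n_0(n_0+1), \tag{1}
$$

$$
\mathcal A=\sin^2\pi\nu+\chi^2,\qquad \chi=\cosh2\alpha\,\cos\pi\nu+\sinh2\alpha\,\cos\beta . \tag{2}
$$

Here $\nu$ is the mass parameter and $\alpha,\beta$ label the vacuum. This orders the α-vacua by entanglement, explains the exceptional masses, and gives closed forms for the half-sphere.

We then turn to a quantity that needs no cutoff. For any two nonempty open regions with disjoint closures, the mutual information $I$ is a finite, nondecreasing function of $\mathcal A$. For large $\mathcal A$ it satisfies

$$
C^{-1}(\log\mathcal A)^{d+1}\le I\le C(\log\mathcal A)^{d+1}, \tag{3}
$$

where $C$ depends only on the regions, $d$ and the mass.

## II. α-vacua of de Sitter space

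We begin with a phase-space description of the α-vacua. We use the flat chart $ds^2=\tau^{-2}(-d\tau^2+dx^2)$, with $x\in\mathbb R^d$, $d\ge2$, and future infinity at $\tau=0$. For a real scalar with $m^2>0$, put

$$
\nu=\sqrt{d^2/4-m^2},\qquad c=\cos\pi\nu .
$$

The parameter $\nu$ is real for light fields and imaginary for heavy ones, and $c$ is always real. The Euclidean mode functions are $\tau^{d/2}h(|k|\tau)e^{ik\cdot x}$, where

$$
h(z)=\frac{K_\nu(-iz)}{\sqrt\pi}=\frac{u(z)+iv(z)}{\sqrt2},\qquad z(uv'-vu')=1,
$$

with $u,v$ real for $z>0$. The α-vacua are obtained by replacing $h$ with $\cosh\alpha\,h+e^{i\beta}\sinh\alpha\,h^*$.

For real $\nu$, the modes of [4] have a real leading coefficient at late time, whereas that of $h$ has phase $e^{i\pi\nu/2}$. The phase parameter of [4] is therefore $\beta'=\beta-\pi\nu$.

The spatial Fourier transform of a real solution has the form

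$$
\hat\phi(\tau,k)=\tau^{d/2}\big[\phi_u(k)\,u(|k|\tau)+\phi_v(k)\,v(|k|\tau)\big]. \tag{4}
$$

Let $\mathcal H$ be the real Hilbert space of pairs $(\phi_u,\phi_v)$ of Fourier transforms of real $L^2$ functions. Since $\mathrm{Re}\,\nu<d/2$, the modes are square integrable near $k=0$. Hence $\mathcal H$ contains every solution with smooth compactly supported Cauchy data. The Klein–Gordon form is

$$
\sigma(\phi,\psi)=\langle\phi_u,\psi_v\rangle-\langle\phi_v,\psi_u\rangle .
$$

Each $\phi\in\mathcal H$ defines a smeared field, and $\sigma$ gives the commutators of these fields. An α-vacuum is the Gaussian state in which their anticommutator has expectation value $\mu(\phi,\psi)=\sigma(\phi,\mathcal J\psi)$, where

$$
\mathcal J=\mathcal J_0\left[\cosh2\alpha-\sinh2\alpha\begin{pmatrix}\cos\beta&\sin\beta\\ \sin\beta&-\cos\beta\end{pmatrix}\right],\qquad 
\mathcal J_0=\begin{pmatrix}0&-1\\1&0\end{pmatrix}. \tag{5}
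$$

These matrices act on the column $(\phi_u,\phi_v)$, and $\mathcal J^2=-1$. A subscript $0$ will refer to $\alpha=0$. All the inner products $\mu$ are equivalent, and we write $\|\phi\|^2=\mu_0(\phi,\phi)$.

## III. Entanglement entropy on α-vacua

This section rests on a map of phase space that preserves every region at future infinity. We construct the map first, and then apply it to the density matrix, the entropy and the mutual information.

### A. Setup

For an open set $\Omega\subset\mathbb R^d$, let $D(\Omega)$ be the set of points $(\tau,x)$ for which the closed ball of radius $\tau$ about $x$ lies in $\Omega$. These are the points whose causal future reaches infinity only inside $\Omega$. If $\Omega$ is a ball, $D(\Omega)$ is one of the open charts used in [3,4]. Any proper open subset of the sphere at infinity can be moved into the flat chart by an isometry.

The observables of the region correspond to a subspace $\mathcal K(\Omega)\subset\mathcal H$. It is the closure of the solutions whose data are smooth and compactly supported in a constant-$\tau$ slice of $D(\Omega)$.

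Define

$$
T=-\begin{pmatrix}0&1-c\\1+c&0\end{pmatrix}. \tag{6}
$$

Direct multiplication gives

$$
T^2=\sin^2\pi\nu,\qquad \sigma(T\phi,\psi)=-\sigma(\phi,T\psi),\qquad \mathcal JT+T\mathcal J=2\chi, \tag{7}
$$

with $\chi$ as in (2). In particular $\chi_0=c$ and $\mathcal A_0=1$.

The Bessel functions

$$
J_{\pm\nu}=\sqrt{2/\pi}\,\Big(v\cos\frac{\pi\nu}2\mp u\sin\frac{\pi\nu}2\Big)
$$

are eigenvectors of $T$ with eigenvalues $\pm\sin\pi\nu$. Thus $T$ multiplies the two late-time falloffs by opposite constants. It is the phase-space counterpart of the marginal operator $\mathcal O_+\mathcal O_-$ that Bousso, Maloney and Strominger [8] used to move between α-vacua of $dS_3$.

We now show that **$T$ maps every $\mathcal K(\Omega)$ into itself.** Put $z=|k|\tau$, and use the Wronskian $J_\nu J_{-\nu}'-J_\nu'J_{-\nu}=-2\sin\pi\nu/(\pi z)$. On the Cauchy data $(\hat\phi,\ \tau\partial_\tau\hat\phi-\frac d2\hat\phi)$, the map $T$ then acts as

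$$
-\frac\pi2\begin{pmatrix}z(J_\nu J_{-\nu})'&-2J_\nu J_{-\nu}\\ 2z^2J_\nu'J_{-\nu}'&-z(J_\nu J_{-\nu})'\end{pmatrix}.
$$

This holds for non-integer $\nu$, and by continuity for all $\nu$. The entries are even entire functions of $z$, bounded by a polynomial times $e^{2|\mathrm{Im}\,z|}$. By the Paley–Wiener–Schwartz theorem, $T$ enlarges the support of data at time $\tau$ by at most $2\tau$.

Suppose that $\phi$ has data at time $\tau_0$ in a compact set $E$ whose closed $\tau_0$-neighbourhood lies in $\Omega$. For $\tau<\tau_0$ its data lie within $\tau_0-\tau$ of $E$, so those of $T\phi$ lie within $\tau_0+\tau$ of $E$. For small $\tau$ this set is inside the slice of $D(\Omega)$. Since $T$ is bounded, the claim passes to the closure.

It follows that $e^{tT}$ is a symplectic map preserving all regions at once. The matrices (5) form one sheet of a hyperboloid in the space of traceless matrices. Conjugation by $e^{tT}$ is the one-parameter Lorentz group fixing $T$, and its orbits are the sections $\chi=\text{const}$.

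The quantity $\chi$ can change sign only if $|c|<1$. In that case $T/\sin\pi\nu$ reverses $\sigma$ and maps $\chi$ to $-\chi$. So two vacua with the same $\mathcal A$ are related by a linear or antilinear automorphism that preserves the observables of every region.

### B. Density matrix

We next compare vacua with different $\mathcal A$. The restriction of the state to a closed subspace $\mathcal K$ is encoded in the operators $R$ and $n$ on $\mathcal K$ defined by

$$
\sigma(\phi,\psi)=\mu(\phi,R\psi),\qquad -R^2=(2n+1)^{-2}.
$$

If $\mathcal K$ consists of finitely many oscillators, $n$ has doubly degenerate eigenvalues $n_j$, and the density matrix is [10]

$$
\rho=\bigotimes_j\sum_{l\ge0}\frac{n_j^{\,l}}{(n_j+1)^{l+1}}\,|l\rangle\langle l| . \tag{8}
$$

The parameter $|\tilde\kappa|^2$ of [4] is $n/(n+1)$. The kernel of $R$, where $n=\infty$, consists of the observables commuting with all of $\mathcal K$. It does not depend on the state.

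We prove in three steps that **Eq. (1) holds as an operator identity on every closed $T$-invariant subspace $\mathcal K$**, and in particular on every $\mathcal K(\Omega)$.

*Step 1.* Let $X=\frac12[\mathcal J,T]$. By (7), $\mathcal JT=\chi+X$ and $T\mathcal J=\chi-X$. Multiplying these gives $X^2=\mathcal A$.

If $\mathcal A=0$, then $X=0$, because $X$ is symmetric for $\mu$. In this case $\mathcal J$ is a multiple of $T$, so it preserves $\mathcal K$ and $n=0$. Assume $\mathcal A>0$ for the rest of the proof.

Both $X$ and $X_0$ are traceless and anticommute with $T$. Hence $g=X_0X$ commutes with $T$ and has determinant $\mathcal A$. Moreover

$$
[\mathcal J_0g,T]=2X_0g=2X=[\mathcal J,T].
$$

A real matrix commuting with $T$ is a combination of $1$ and $T$. Therefore

$$
\mathcal J=\mathcal J_0\,g+\ell,\qquad g=a+bT,\qquad \ell=a'+b'T,\qquad \bar gg=\mathcal A, \tag{9}
$$

where $\bar g=a-bT$.

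*Step 2.* Suppose that $R_0$ has a bounded inverse. Then there is a bounded projection $P$ onto $\mathcal K$ along its $\sigma$-complement. By (7) the complement is also $T$-invariant, so $P$ commutes with $T$.

On $\mathcal K$ we have $R^{-1}=P\mathcal JP$. With $Q=1-P$, the relation $\mathcal J^2=-1$ gives

$$
4n(n+1)=-(P\mathcal JP)^2-1=P\mathcal JQ\mathcal JP .
$$

Insert (9). The term $\ell$ drops out because $PQ=0$. So does the last term of $g\mathcal J_0=\mathcal J_0\bar g+2bc$. We obtain

$$
P\mathcal JQ\mathcal JP=P\mathcal J_0\,Q\,g\mathcal J_0\,P\,g=P\mathcal J_0Q\mathcal J_0P\,\bar gg ,
$$

which is (1).

*Step 3.* For general $\mathcal K$, let $T^*$ be the $\mu_0$-adjoint of $T$ within $\mathcal K$. The last two relations in (7), taken at $\alpha=0$, give

$$
T^*R_0=-R_0T,\qquad T-T^*=2cR_0 .
$$

Hence $TR_0+R_0T=2cR_0^2$, and so $T$ commutes with $R_0^2$. By (9),

$$
\mu(\phi,\psi)=\mu_0(\phi,G\psi),\qquad G=g+R_0\ell,\qquad R=G^{-1}R_0 . \tag{10}
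$$

Thus the spectral subspaces of $R_0^2$ are invariant under $T$, $G$ and $R$, and they are mutually orthogonal in every vacuum. Step 2 applies to each subspace $-R_0^2\ge\epsilon$ with $\epsilon>0$. The union of these is dense in the orthogonal complement of $\ker R_0=\ker R$. This proves (1).

### C. Entanglement entropy

The entropy of a continuum region diverges, so we first keep finitely many oscillators spanning a $T$-invariant subspace. For non-integer $\nu$ there is a natural choice. Take any finite set of test functions $f$ on $\Omega$, and keep both late-time operators smeared with each of them. The corresponding solutions are $\tau^{d/2}\hat f\,|k|^{\mp\nu}J_{\pm\nu}(|k|\tau)$, or their real and imaginary parts.

Let $\lambda_j$ be the Bunch–Davies values of $n_j(n_j+1)$, and define

$$
Z(y)=\frac12\sum_j\log(1+4y\lambda_j).
$$

We use two elementary identities for a single oscillator:

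$$
(n+1)\log(n+1)-n\log n=\frac12\int_0^1\log\frac{(2n+1)^2-t^2}{1-t^2}\,dt, \tag{11}
$$

$$
(n+1)^q-n^q=\prod_{l=1}^{q-1}\Big[1+4n(n+1)\sin^2\frac{\pi l}q\Big]^{1/2}.
$$

The first is the integral representation recorded in [11]. The second is the usual replica factorization over roots of unity (cf. [12]). With (1), they give the entanglement entropy and the Rényi entropies of integer order $q\ge2$:

$$
S_{EE}=\int_0^1Z\Big(\frac{\mathcal A}{1-t^2}\Big)dt,\qquad 
S_q=\frac1{q-1}\sum_{l=1}^{q-1}Z\Big(\mathcal A\sin^2\frac{\pi l}q\Big). \tag{12}
$$

Every $n_j$ is nondecreasing in $\mathcal A$. A thermal distribution with larger $n$ is majorized by one with smaller $n$, and tensor products preserve majorization. The density matrices (8) are therefore ordered by $\mathcal A$, and so are all their Rényi entropies. The order is the same for all regions.

By (2), the range of $\mathcal A$ is as follows.

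| Mass parameter | Range of $\mathcal A$ |
|---|---|
| $\nu$ real, not an integer | $[\sin^2\pi\nu,\infty)$ |
| $\nu$ an integer | $(0,\infty)$ |
| $\nu$ imaginary, nonzero | $[0,\infty)$ |

The value $\mathcal A=0$ is the unentangled vacuum of [8,9]. The Bunch–Davies value $\mathcal A=1$ is the minimum only if $\nu$ is half an odd integer. The minimality found in [5] refers to a single ray of vacua.

For real $\nu$, the family $\beta'=0$ studied in [4,5] has

$$
\mathcal A=\sin^2\pi\nu+e^{4\alpha}\cos^2\pi\nu . \tag{13}
$$

When $\cos\pi\nu=0$, this family is the orbit of the Bunch–Davies vacuum under $e^{tT}$. Changing α then acts locally and cannot change the entanglement of any region. This answers the question of [4] about $\nu=1/2$, and about $\nu=3/2$, which for $d=3$ is the massless limit. The exception depends on the phase. At the same masses, a general $\beta$ gives $\mathcal A=1+\sinh^22\alpha\cos^2\beta$.

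We now specialize to the half-sphere. As in [3–5], we count the continuous modes on $H^d$, labelled by $p>0$. Equation (3.17) of [3], which is valid in every dimension, is equivalent to

$$
n_0(n_0+1)=\frac1{2(\cosh2\pi p+\cos2\pi\nu)} .
$$

Hence

$$
n(n+1)=\frac{\mathcal A}{2(\cosh2\pi p+\cos2\pi\nu)} . \tag{14}
$$

This can be checked against [4]. In the notation of that paper, the equation for $|\tilde\kappa|$ is equivalent to

$$
n(n+1)=\frac{|\tilde\zeta|^2}{(1-|\tilde\rho+\tilde\zeta|^2)(1-|\tilde\rho-\tilde\zeta|^2)},
$$

and the expressions for $\tilde\rho,\tilde\zeta$ satisfy

$$
1-|\tilde\rho\pm\tilde\zeta|^2=\frac{1-e^{-2\pi p}}{|\cosh\alpha\pm ie^{-\pi p-i\beta}\sinh\alpha|^2}.
$$

Substitution gives (14), with $\mathcal A$ in the factorized form

$$
\mathcal A=|\sinh\alpha+e^{i\beta'}\cosh\alpha|^2\,|\sinh\alpha+e^{i(\beta'+2\pi\nu)}\cosh\alpha|^2 .
$$

Since (13) is monotone in α, the local minimum reported in [4] for $\nu>0.4062$ is not a property of the formulas given there.

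For $d=3$ the density of states is $p^2/2\pi^2$, and the integral over $p$ can be done. Define $w(y)$, real or in $i[0,\frac12]$, and $\Lambda(y)$ by

$$
\sinh^2\pi w(y)=y-\sin^2\pi\nu,\qquad \Lambda(y)=\big(w(y)^2+\tfrac14\big)^2 .
$$

Then

$$
1+4y\lambda_p=\frac{\cosh2\pi p+\cosh2\pi w(y)}{\cosh2\pi p+\cosh2\pi w(0)} .
$$

The inversion formula for $\mathrm{Li}_4$ gives

$$
\int_0^\infty p^2\sum_\pm\log\big(1+e^{-2\pi(p\pm w)}\big)\,dp=\pi\Big(\frac{w^4}6+\frac{w^2}{12}+\frac7{1440}\Big).
$$

The logarithmic coefficient of [3] is $2\pi$ times the entropy per unit volume $V$ of $H^3$. From (12) we obtain

$$
\begin{aligned}
\frac{2\pi S_{EE}}V&=\frac1{12}\int_0^1\Big[\Lambda\Big(\frac{\mathcal A}{1-t^2}\Big)-\Lambda(0)\Big]dt,\\
\frac{2\pi S_q}V&=\frac1{12(q-1)}\sum_{l=1}^{q-1}\Big[\Lambda\Big(\mathcal A\sin^2\frac{\pi l}q\Big)-\Lambda(0)\Big].
\end{aligned} \tag{15}
$$

For $\nu=1/2$ and $\mathcal A=1$, these give the known conformal values $1/90$ for $S_{EE}$ and $1/192$ for $S_2$. As $\mathcal A\to\infty$, both are asymptotic to $(\log\mathcal A)^4/192\pi^4$.

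By (2), $\log\mathcal A=4\alpha+O(1)$ as $\alpha\to+\infty$, unless $\cos\beta=-c$. The growth seen numerically in [4,5] is therefore

$$
\frac{2\pi S_{EE}}V\sim\frac{4\alpha^4}{3\pi^4}.
$$

### D. Mutual information

Let $\Omega_1,\Omega_2$ be nonempty open sets with disjoint closures. After an isometry we may take both to be bounded. Put $\mathcal K_i=\mathcal K(\Omega_i)$. At small $\tau$ the two spaces have data with disjoint supports, so $\sigma(\mathcal K_1,\mathcal K_2)=0$ and $\mathcal K_1\cap\mathcal K_2=0$.

The mutual information $I$ is the supremum of the mutual informations of finite-dimensional subspaces $U_i\subset\mathcal K_i$. Enlarging $U_i$ to $U_i+TU_i$, we may assume these are $T$-invariant. The definition involves no choice of regulator.

**Reduction to one function.** By (11), the entropy of a subspace $U$ is

$$
\frac12\int_0^1\log\det(\mu+it\sigma)|_U\,dt
$$

plus a state-independent constant, which is additive for $U_1\oplus U_2$. This remains true if $\sigma$ has a null space $N$ on $U$. The state then factorizes into a quantum state and a classical Gaussian on $N$, and the latter contributes its differential entropy.

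Let $W$ be the Hermitian matrix of $\mu+it\sigma$ on $U_1\oplus U_2$. It is positive definite for $|t|<1$. Let $W_{\rm b}$ be its block-diagonal part. Then

$$
I(U_1,U_2)=\int_0^1\Phi(t)\,dt,\qquad \Phi(t)=\frac12\log\frac{\det W_{\rm b}}{\det W}.
$$

On any $T$-invariant $U$, Eqs. (1) and (10) give

$$
\det(\mu+it\sigma)|_U=\text{const}\cdot\det(g|_N)\prod_j(1-t^2+4\mathcal A\lambda_j),
$$

where the constant is independent of $t$ and of the vacuum. The null space of $U_1\oplus U_2$ is $N_1\oplus N_2$, and the numbers of oscillators add. So $\det(g|_N)$ and an overall power of $1-t^2$ cancel in $\Phi$. This leaves

$$
\Phi(t)=F\Big(\frac{\mathcal A}{1-t^2}\Big), \tag{16}
$$

with a function $F$ that does not depend on the vacuum.

**Monotonicity.** The matrix $H=i\sigma$ is block diagonal, and

$$
2\Phi''=\mathrm{tr}\big[(W^{-1}H)^2\big]-\mathrm{tr}\big[(W_{\rm b}^{-1}H)^2\big].
$$

Reversing the sign of $U_2$ fixes $H$ and sends $W$ to $2W_{\rm b}-W$. The first trace is therefore the same for these two matrices. Choose a basis in which $W_{\rm b}=1$ and $W=\mathrm{diag}(1+r_j)$, with $|r_j|<1$. Then

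$$
2\Phi''=\sum_{j,l}|H_{jl}|^2\left[\frac{1}{2(1+r_j)(1+r_l)}+\frac1{2(1-r_j)(1-r_l)}-1\right]\ge0
$$

by the arithmetic–geometric mean inequality. This step is a special case of Ando's convexity theorem [13].

Since $\Phi$ is even and convex, it is nondecreasing on $[0,1)$. By (16) and continuity, $F$ is nondecreasing on the whole range of $\mathcal A$. Hence **$I$ is a nondecreasing function of $\mathcal A$.**

Let $F_*$ be the supremum of $F$ over $U_1,U_2$. We have

$$
F_*(\mathcal A)\le I\le\int_0^1F_*\Big(\frac{\mathcal A}{1-t^2}\Big)dt .
$$

It therefore suffices to prove (3) for $F_*$, and finiteness of $I$ in every vacuum will follow. Setting $t=0$ in (16) gives

$$
F(\mathcal A)=-\sum_j\log\sin\theta_j, \tag{17}
$$

where the $\theta_j$ are the principal angles between $U_1$ and $U_2$ in the inner product $\mu$.

We may evaluate (17) in any vacuum with the given $\mathcal A$. For $c\ge0$ we take $\beta=0$, which covers all large $\mathcal A$. Then $\log\mathcal A=4\alpha+O(1)$ and

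$$
\mu(\phi,\phi)=e^{-2\alpha}\|\phi_u\|^2+e^{2\alpha}\|\phi_v\|^2 . \tag{18}
$$

For $c<0$ we take $\beta=\pi$, and the argument is the same with $u$ and $v$ exchanged. Below, $C$ and $\gamma$ denote positive constants independent of α.

**Upper bound.** Fix $\tau$ so small that the data of $\mathcal K_1$ and $\mathcal K_2$ lie in disjoint compact sets. The form $\mu_0$ on $\mathcal K_1\times\mathcal K_2$ pairs these data with the Bunch–Davies two-point function and its time derivatives. These kernels are real analytic at spacelike separation.

Cover the first compact set by finitely many small balls. On each ball, replace the kernel by its Taylor polynomial of degree $L$ in the first variable. With a partition of unity, this gives a kernel of rank $O(L^d)$. Its error, together with any fixed number of derivatives, is $O(e^{-\gamma L})$.

By (4) and the Cauchy–Schwarz inequality, the data of $\phi$ are distributions of a fixed finite order, bounded by $C\|\phi\|$. The singular values of $\mu_0$ on $\mathcal K_1\times\mathcal K_2$ therefore satisfy

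$$
s_j\le Ce^{-\gamma j^{1/d}} .
$$

Also $s_1<1$, because the form is compact and $\mathcal K_1\cap\mathcal K_2=0$.

For $\phi\in\mathcal K_1$ and $\psi\in\mathcal K_2$, Eq. (9) gives $\mu(\phi,\psi)=\mu_0(\phi,g\psi)$, and $\|g\|\le Ce^{2\alpha}$. With (18) this yields

$$
\cos\theta_j\le Ce^{4\alpha-\gamma j^{1/d}} .
$$

If $\phi$ and $\psi$ are unit vectors for $\mu$, then

$$
\mu(\phi-\psi,\phi-\psi)\ge e^{-2\alpha}(1-s_1)\big(\|\phi\|^2+\|\psi\|^2\big)\ge2e^{-4\alpha}(1-s_1).
$$

So every term of (17) is $O(\alpha)$. The bound on $\cos\theta_j$ exceeds $1/2$ for only $O(\alpha^d)$ values of $j$, and the remaining terms sum to $O(\alpha^d)$. Hence $F_*\le C\alpha^{d+1}$.

**Lower bound.** We construct of order $\alpha^d$ modes that both regions reproduce with exponential accuracy. The method combines analytic continuation with duality, as in the quantitative approximation theory of nonlocal operators [14,15].

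Choose a real even function $\omega$, supported in a small ball about the origin, such that $\hat\omega(k)$ lies between two positive multiples of $(1+k^2)^{-d/2}$. For example, multiply the inverse Fourier transform of $(1+k^2)^{-d/2}$ by a smooth positive-definite bump. Put

$$
e_{\tau,x}(k)=\hat\omega(k)\,h(|k|\tau)\,e^{-ik\cdot x}.
$$

For $(\tau,x)$ in a suitable small open subset of $D(\Omega_i)$, let $\phi\in\mathcal K_i$ be the solution with data $\phi=0$ and $\tau\partial_\tau\phi=\tau^{d/2}\omega(\cdot-x)$ at time $\tau$. Its norm is uniformly bounded, and

$$
\phi_u=-v\,\hat\omega\,e^{-ik\cdot x},\qquad \phi_v=u\,\hat\omega\,e^{-ik\cdot x}.
$$

By (6),

$$
\sqrt2\,e_{\tau,x}=\phi_v+\frac{i}{1+c}\,(T\phi)_v . \tag{19}
$$

For $f$ in the real $L^2$ space, define

$$
|f|_i=\sup\{|\langle f,\phi_v\rangle|:\phi\in\mathcal K_i,\ \|\phi\|\le1\},\qquad \Psi(\tau,x)=\langle f,e_{\tau,x}\rangle .
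$$

Since $T\phi\in\mathcal K_i$, Eq. (19) gives $|\Psi|\le C|f|_i$ for $\tau$ in a real interval and $x$ in a ball. On the other hand, $\Psi$ is holomorphic for $\mathrm{Im}\,\tau>0$. It is continuous and bounded by $C\|f\|$ on compact subsets of $\{\mathrm{Im}\,\tau\ge0,\ \tau\ne0\}$.

We use the two-constants theorem. It says that a holomorphic function bounded by $M$ on a domain, and by $M'\le M$ on a boundary arc, is bounded by $M'^{\,\delta}M^{1-\delta}$ at an interior point. Here $\delta>0$ is the harmonic measure of the arc. Applied in the variable $\tau$, it gives

$$
|\Psi(\mathrm i,x)|\le C\,|f|_i^{\,\delta}\,\|f\|^{1-\delta} \tag{20}
$$

for $x$ in the ball, where $\mathrm i$ denotes the point $\tau=\sqrt{-1}$.

At this point $h=K_\nu(|k|)/\sqrt\pi$ is real and decays as $e^{-|k|}$. So $\Psi(\mathrm i,x)$ is holomorphic in $x$ and bounded by $C\|f\|$ for $|\mathrm{Im}\,x|<1/2$. Apply the theorem again along lines through the centre of the ball. This extends (20), with a smaller $\delta$, to all $x\in[0,1]^d$ and to both regions.

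Write $e_x=e_{\mathrm i,x}$ and $\kappa=(1-\delta)/\delta$. Young's inequality gives, for $0<\epsilon<1$,

$$
|\langle f,e_x\rangle|\le\epsilon\|f\|+C\epsilon^{-\kappa}|f|_i .
$$

The right side is the support function of the closed convex set of vectors $r+\phi_v$ with $\|r\|\le\epsilon$, $\phi\in\mathcal K_i$ and $\|\phi\|\le C\epsilon^{-\kappa}$. By the Hahn–Banach theorem, $e_x$ belongs to this set. Thus there are $\phi^{i,x}\in\mathcal K_i$ with

$$
\|\phi^{i,x}_v-e_x\|\le\epsilon,\qquad \|\phi^{i,x}\|\le C\epsilon^{-\kappa}. \tag{21}
$$

Let $x$ run over the $L^d$ points of $L^{-1}\{0,\dots,L-1\}^d$, and let $(a_x)$ be a real unit vector. Apply Parseval's identity on the cell $k\in[2\pi L,4\pi L]^d$. For large $L$ it gives

$$
\Big\|\sum_xa_xe_x\Big\|\ge e^{-BL}
$$

with a constant $B$. Now choose

$$
\epsilon=e^{-2\alpha/(1+\kappa)},\qquad L=\Big\lfloor\frac{\log(1/\epsilon)}{4B}\Big\rfloor,\qquad \phi^i=\sum_xa_x\phi^{i,x}.
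$$

Since $e^{-2\alpha}\epsilon^{-\kappa}=\epsilon$, Eqs. (18) and (21) give

$$
\mu(\phi^1-\phi^2,\phi^1-\phi^2)^{1/2}\le Ce^\alpha L^{d/2}\epsilon,\qquad 
\mu(\phi^1,\phi^1)^{1/2}\ge e^\alpha\big(\epsilon^{1/4}-L^{d/2}\epsilon\big).
$$

For large α, the ratio of the left sides is at most $\epsilon^{1/2}$, for every unit vector $(a_x)$. Any $U_1,U_2$ containing the vectors $\phi^{i,x}$ therefore have at least $L^d$ angles with $\sin\theta_j\le\epsilon^{1/2}$. By (17),

$$
F_*\ge\tfrac12L^d\log(1/\epsilon)\ge\gamma\,\alpha^{d+1}.
$$

This completes the proof of (3).

The same bounds hold at finite time. Consider a region on a slice of constant $\tau$. By finite propagation speed, its observables contain those of $\mathcal K(\Omega^-)$ and are contained in those of $\mathcal K(\Omega^+)$. Here $\Omega^\mp$ is the region shrunk or enlarged by the comoving Hubble radius $\tau$. Hence (3) applies to any two bounded open regions on the slice that each contain a closed ball of Hubble radius and are more than two Hubble radii apart.

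## IV. Discussion

We have shown that late-time entanglement sees an α-vacuum only through the number $\mathcal A$ in (2). Vacua with equal $\mathcal A$ are locally equivalent, and different values are related by the rescaling (1). The growth with α found for the half-sphere in [4,5] also appears, with no cutoff, in the mutual information of any two separated regions. There it has the order $\alpha^{d+1}$ whenever $\cos\beta\ne-\cos\pi\nu$.

Entanglement at future infinity does not single out the Bunch–Davies vacuum as a minimum. Unless $\cos\pi\nu=0$, there are α-vacua with smaller entanglement for all regions simultaneously.

Equations (1) and (3) concern the continuum theory. The entropy formulas (12) require a $T$-invariant set of modes, which a cutoff at fixed proper length and finite time need not provide. The half-sphere formulas (14) and (15) take the Bunch–Davies spectrum from [3] and, like that paper, omit supercurvature modes.

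We have not determined whether $I/(\log\mathcal A)^{d+1}$ has a limit, or how such a limit would depend on the shapes of the regions. The holographic calculation proposed in [4] is also not addressed here.
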